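\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
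\newcommand{\oY}{\overline{Y}}
\newcommand{\oS}{\overline{S}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\red}{red}

\title[Hodge bundles of Du Bois families]{Semi-negativity in all degrees and semi-ampleness for Hodge bundles of Du Bois families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a flat, proper family $f : X \to Y$ of complex Du Bois schemes, we prove that $R^i f_* \sO_X$ is anti-nef for every $i$. If $Y$ is proper, then the dual of its determinant is semi-ample for $i=1$, and also for $i=2$ provided that $Y$ is unibranch. The base need not be reduced. This range is optimal: semi-ampleness fails for $i=2$ over a nodal curve, and for each $i \geq 3$ over a smooth surface.
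\end{abstract}

\maketitle

\section{Introduction}

Let $f : X \to Y$ be a \emph{Du Bois family}, that is, a flat, proper morphism of schemes over $\bC$ whose fibers are Du Bois. Families of stable varieties are examples \cite{KK10,Kol23}. By a theorem of Du Bois and Jarraud, the Hodge bundles $R^i f_* \sO_X$ are locally free. Patakfalvi \cite{Pat} proved that $R^1 f_* \sO_X$ is anti-nef when $f$ is projective with connected fibers of pure dimension. We extend this to all degrees and all Du Bois families, and we determine in which degrees nefness can be improved to semi-ampleness. The dual bundles themselves need not be semi-ample, even for families of curves \cite{CD}, so the latter question concerns the line bundles
\[
\lambda_i := (\det R^i f_* \sO_X)^{-1}.
\]
We call $Y$ \emph{unibranch} if the normalization of $Y_{\red}$ maps bijectively to $Y$.

\begin{theorem}
\label{thm:main}
Let $f : X \to Y$ be a Du Bois family.
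\begin{enumerate}
\item For every $i$, the vector bundle $R^i f_* \sO_X$ is anti-nef. Equivalently, its dual $R^{-i} f_* \omega_{X/Y}^{\bullet}$ is nef.
\item If $Y$ is proper, then $\lambda_1$ is semi-ample.
\item If $Y$ is proper and unibranch, then $\lambda_2$ is semi-ample.
\end{enumerate}
\end{theorem}

The restrictions in (2) and (3) are necessary, even under the hypotheses of \cite{Pat}.

\begin{theorem}
\label{thm:sharp}
In each of the following cases there is a flat, projective family of connected Du Bois schemes of pure dimension such that $H^0(Y,\lambda_i^m)=0$ for all $m>0$.
\begin{enumerate}
\item $i=2$, the base is a connected, projective, nodal curve, and the fibers are surfaces.
\item $i \geq 3$ is arbitrary, and the base is a smooth projective surface.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rem:earlier}
Semi-negativity for smooth families is due to Griffiths \cite{Gri70}. The extension to simple normal crossing pairs, under assumptions on the strata and the monodromy, is in \cite{FF14,FFS14}. We deduce Theorem~\ref{thm:main}(1) from the Hodge theoretic statement of these papers, by identifying $R^i f_* \sO_X$ with a canonical extension. This step is short and uses familiar methods; compare \cite[3.5]{FFS14} and, for families with smooth general fiber, \cite{Ste81} and \cite[\S 3]{Park}.

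Over a normal base, the same identification reduces (2) and (3) to the semi-ampleness of the Griffiths bundle. This was proved by Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT}, and again by Hu, Liu and Shen \cite{HLS}; in weight one it is classical \cite{BB66}. Our contribution to (2) and (3) is the passage to non-normal and non-reduced bases, together with Theorem~\ref{thm:sharp}(1), which shows that this passage can fail. The surfaces in that example are not all semi-log canonical. We do not decide whether $\lambda_2$ is semi-ample on the whole moduli space of stable surfaces.
\end{remark}

Singular bases are handled by the next two results, which hold in every degree and are proved in Section~\ref{sec:descent}. The first is true for all line bundles in positive characteristic \cite{Kee99}, but not in characteristic zero.

\begin{theorem}
\label{thm:descent}
Let $f : X \to Y$ be a Du Bois family, and let $g : Y' \to Y$ be a surjective morphism of proper schemes with connected fibers, for instance $Y_{\red} \to Y$. If $g^* \lambda_i$ is semi-ample, then so is $\lambda_i$.
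\end{theorem}

\begin{theorem}
\label{thm:criterion}
Let $f : X \to Y$ be a Du Bois family over a proper scheme, and let $\bT_Y$ be the total space of $\lambda_i^{-1}$. Then $\lambda_i$ is semi-ample if and only if
\begin{enumerate}
\item[(a)] it is semi-ample on the normalization of $Y_{\red}$, and
\item[(b)] for every $v \in \bT_Y$, there is a complete closed subset of $\bT_Y$ containing all connected complete curves through $v$.
\end{enumerate}
\end{theorem}

Both rest on Proposition~\ref{prop:trivial}, which trivializes powers of $\lambda_i$ on analytic neighborhoods in $Y$, nilpotents included. For variations of Hodge structure on log smooth pairs, such trivializations appear in \cite{BFMT,HLS}, following work of Green, Griffiths and Robles. We learned from \cite{HLS} that they suffice for lifting sections through nilpotents. Given Proposition~\ref{prop:trivial}, Theorem~\ref{thm:descent} can also be deduced from the general semi-ampleness criterion of that paper, to which Theorem~\ref{thm:criterion} is closely related. We give direct proofs.

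\begin{corollary}
\label{cor:applications}
\leavevmode
\begin{enumerate}
\item Keel's theorem holds for $\lambda_i$ over $\bC$. That is, if $Y$ is projective, then $\lambda_i$ is semi-ample if and only if it is semi-ample on the reduced union $\mathbb{E}(\lambda_i)$ of the positive dimensional subvarieties on which it is not big.
\item $\lambda_1$ is semi-ample on the moduli stack of stable varieties of any given dimension and volume.
\end{enumerate}
\end{corollary}

\subsection{Notation}
\label{subsec:notation}

Schemes are separated and of finite type over $\bC$, and points are closed points. Constructible sheaves are taken in the classical topology. A vector bundle is anti-nef if its dual is nef on every smooth projective curve mapping to the base. We write $\sH^i := R^i f_* \sO_X$, and we use the following facts.

\begin{enumerate}
\item[(D1)] If $Z$ is proper and Du Bois, then $H^i(Z,\bC) \to H^i(Z,\sO_Z)$ is surjective with kernel $F^1$. In a Du Bois family, $\sH^i$ is locally free and commutes with arbitrary base change \cite[\S 4]{DB81}, \cite{DJ74}.
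\item[(D2)] Products of Du Bois schemes are Du Bois \cite{Doh08}. So is the total space of a Du Bois family over a smooth curve \cite{KS16}.
\item[(D3)] Let $p : \widetilde{Z} \to Z$ be a proper morphism of reduced schemes which is an isomorphism outside a reduced closed subscheme $\Sigma \subseteq Z$, with reduced preimage $\widetilde{\Sigma}$. If $\widetilde{Z}$, $\Sigma$, $\widetilde{\Sigma}$ are Du Bois and $\sI_{\Sigma} \to Rp_* \sI_{\widetilde{\Sigma}}$ is an isomorphism, then $Z$ is Du Bois. This follows from the exact triangle of \cite[4.11]{DB81}. In particular, gluing two Du Bois schemes along a common closed Du Bois subscheme gives a Du Bois scheme.
\end{enumerate}

In view of (D1), we keep the names $\sH^i$ and $\lambda_i$ after base change. The inclusion $\bC \to \sO_{X^{\mathrm{an}}}$ induces a map
\[
\epsilon : R^i f_* \bC \to (\sH^i)^{\mathrm{an}},
\]
compatible with base change, whose image generates the target.

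When $i$ is fixed we write $\lambda := \lambda_i$, so that $\bT_Y = \Spec_Y \bigoplus_{k \geq 0} \lambda^k$. If $Y$ is proper and $\lambda$ is semi-ample, then $A := \bigoplus_{k \geq 0} H^0(Y,\lambda^k)$ is finitely generated, and there are proper morphisms
\begin{equation}
\label{eq:contractions}
\pi : Y \to \oY := \Proj A, \qquad \rho : \bT_Y \to \Spec A
\end{equation}
with $\pi_* \sO = \sO$ and $\rho_* \sO = \sO$. For sufficiently divisible $m$, $\sO_{\oY}(m)$ is ample and pulls back to $\lambda^m$. Recall that semi-ampleness descends along proper morphisms $g$ with $g_* \sO = \sO$. By taking norms, it also descends along finite flat surjections and along proper surjections onto normal varieties.

\section{The proof of semi-negativity}
\label{sec:nef}

We obtain Theorem~\ref{thm:main}(1) from Proposition~\ref{prop:canonical}, whose statement needs some preparation.

Suppose that $Y$ is integral, and consider the complex of mixed Hodge modules $K := f_* \bQ_X^H$. Let $U \subseteq Y$ be a smooth dense open set on which all the $R^j f_* \bZ$ are locally constant. The cohomology objects of $K|_U$ make each $\bV^j := R^j f_* \bQ|_U$ an admissible, graded polarizable variation of mixed Hodge structure \cite[3.27]{Sai90}, whose fibers are Deligne's mixed Hodge structures \cite{Sai00}. In particular, its Hodge types $(p,q)$ satisfy $p,q \geq 0$ and $p+q \leq j$.

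We call $Y$ \emph{prepared} if it is smooth and projective, and $U$ is chosen so that $D := Y \setminus U$ is a simple normal crossing divisor around which all the $\bV^j$ have unipotent monodromy. Every proper integral base has a prepared alteration: pass to a level $3$ cover of $U$ and resolve a compactification. Over a prepared base, let $\sV^j$ be Deligne's canonical extension of $\bV^j \otimes \sO_U$. By admissibility, $F$ and $W$ extend to filtrations of $\sV^j$ with $\Gr_F \Gr^W \sV^j$ locally free \cite{Kas86}.

\begin{proposition}
\label{prop:canonical}
Over a prepared base there is an isomorphism $\beta : \sH^i \to \Gr_F^0 \sV^i$ such that, for every local section $e$ of $R^i f_* \bC$, the restriction of $\beta(\epsilon(e))$ to $U$ is the class of $e|_U$.
\end{proposition}

\begin{lemma}
\label{lem:curve}
If $Y$ is a prepared curve, then $\sH^i$ and $\Gr_F^0 \sV^i$ have the same degree.
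\end{lemma}

\begin{proof}
Let $G := \Gr_F^0 \DR$, with $F$ indexed decreasingly. This is an exact functor from the derived category of mixed Hodge modules to that of coherent sheaves. It commutes with proper direct images \cite[2.3.7]{Sai88}, and $G(\bQ_Z^H) \cong \underline{\Omega}_Z^0$ functorially in $Z$ \cite{Sai00}.

Let $u : U \to Y$ be the inclusion. Both $X$ and $X_D := f^{-1}(D)$ are Du Bois, the former by (D2). Applying $G$ to the triangle formed by $u_! u^* K$, $f_* \bQ_X^H$ and $f_* \bQ_{X_D}^H$, we obtain
\[
G(u_! u^* K) \cong Rf_* \sO_X(-X_D) \cong Rf_* \sO_X \otimes \sO_Y(-D).
\]
On the other hand, the truncations of $u^* K$ exhibit $u_! u^* K$ as a successive extension of the objects $u_! \bV^j[-j]$. The filtered de Rham complex of $u_! \bV^j$ is
\[
\sV^j(-D) \to \sV^j(-D) \otimes \Omega_Y^1(\log D),
\]
placed in degrees $0$ and $1$ \cite[3.11]{Sai90}. Since $\Gr_F^{-1} \sV^j = 0$, the complex $G(u_! \bV^j)$ is the sheaf $\Gr_F^0 \sV^j(-D)$ in degree $0$. Taking the $i$-th cohomology sheaf of $G(u_! u^* K)$ therefore gives $\sH^i(-D) \cong \Gr_F^0 \sV^i(-D)$.
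\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:canonical}]
By (D1), $\epsilon$ induces an isomorphism $\Gr_F^0 \sV^i|_U \to \sH^i|_U$. Let $\beta$ be its inverse. Near any $y \in Y$, choose sections $e_1, \dots, e_r$ of $R^i f_* \bC$ whose images form a frame of $\sH^i$. Over $U$ they are single valued flat sections, so they extend to sections of $\sV^i$. Hence $\beta$ extends holomorphically to $Y$, and it is algebraic by GAGA. By Lemma~\ref{lem:curve}, the effective divisor $\{\det \beta = 0\}$ has degree zero on a general complete intersection curve. So it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Nefness on a curve can be tested after a finite cover. So by (D1) we may assume that $Y$ is a prepared curve, and also that $\sH^i \neq 0$. By Proposition~\ref{prop:canonical}, $(\sH^i)^*$ is the smallest non-zero step of the Hodge filtration of $(\sV^i)^*$. For the canonical extension of an admissible variation with unipotent local monodromy, this step is nef by \cite[Theorem 3]{FFS14}. Finally, $(\sH^i)^* \cong R^{-i} f_* \omega_{X/Y}^{\bullet}$ by Grothendieck duality, since all the $\sH^j$ are locally free.
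\end{proof}

\section{The proof of semi-ampleness}
\label{sec:semiample}

In this section we complete the proof of Theorem~\ref{thm:main}, granting Theorems~\ref{thm:descent} and~\ref{thm:criterion}. We treat normal bases first, and then verify condition (b) of Theorem~\ref{thm:criterion} for $i=1$.

\begin{proposition}
\label{prop:normal}
If $Y$ is proper and normal and $i \leq 2$, then $\lambda_i$ is semi-ample.
\end{proposition}

\begin{proof}
We may assume that $Y$ is prepared. Set $\sP_k := \Gr_k^W \sV^i$ and $\mu_k := (\det \Gr_F^0 \sP_k)^{-1}$. By Proposition~\ref{prop:canonical}, $\lambda_i \cong \mu_0 \otimes \mu_1 \otimes \mu_2$.

If $\sP$ is the canonical extension of a polarizable, integral, pure variation on $U$ with unipotent local monodromy, then its Griffiths bundle $\bigotimes_p \det F^p \sP$ is semi-ample \cite[Corollary 1.3]{BFMT}. We apply this to $\sP_k$. The line bundle $\det \sP_k$ is torsion, so $\det F^1 \sP_k$ equals $\mu_k$ up to torsion. The bundle $F^2 \sP_k$ is zero for $k \leq 1$, and it is dual to $\Gr_F^0 \sP_k$ for $k=2$. Hence the Griffiths bundle is $\mu_k$ or $\mu_k^2$ up to torsion, and each $\mu_k$ is semi-ample.
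\end{proof}

Now let $i=1$. For $y \in Y$, set $H_y := H^1(X_y,\bZ)$ and $P_y := H_y / W_0 H_y$. The latter is a polarizable, torsion free Hodge structure of weight one, and
\[
\lambda_1^{-1}|_y = \det (W_0 H_y) \otimes_{\bZ} \det \Gr_F^0 P_y.
\]
So a vector $v \in \lambda_1^{-1}|_y$ determines an element $\overline{v} \in \det \Gr_F^0 P_y$ up to sign. We call the isomorphism class of $(P_y, \pm \overline{v})$ the \emph{type} of $v$. No polarization is included in the type.

\begin{lemma}
\label{lem:type}
The type is constant on every connected complete curve in $\bT_Y$ that is disjoint from the zero section.
\end{lemma}

\begin{proof}
After base change to a finite cover of a component of the curve, we may assume that $Y$ is a prepared curve with a nowhere vanishing section $v$ of $\lambda_1^{-1}$. We must show that the type of $v(y)$ is independent of $y$.

The monodromy of $W_0 \bV^1$ is finite, so $\Gr_F^0 \Gr_1^W \sV^1$ has degree zero. This degree is the integral of the Chern form of the Hodge metric \cite[5.23]{CKS86}. By Griffiths' curvature formula \cite{Gri70}, the Hodge filtration of $\Gr_1^W \bV^1$ is therefore flat. Its monodromy is then integral and unitary, hence finite. After a further cover, both graded pieces of $\bV^1$ are constant integral variations. They trivialize $\lambda_1^{-1}$ through $\beta$, and $v$ is constant in this trivialization. So the type is constant over $U$.

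Let $y \in D$. The graded pieces of the limit mixed Hodge structure $H_{\lim}$ at $y$ are the same constant Hodge structures, since the monodromy acts trivially on $\Gr^W$. The specialization map $\mathrm{sp} : H_y \to H_{\lim}$ is a morphism of mixed Hodge structures, and $\Gr_F^0(\mathrm{sp})$ is the fiber of $\beta$ at $y$. It remains to show that $\mathrm{sp}$ is an isomorphism over $\bZ$.

Over $\bQ$, its kernel and cokernel have $\Gr_F^0 = 0$, and their Hodge types are among $(0,0)$, $(0,1)$, $(1,0)$. So they vanish. It is then enough to prove that $\mathrm{sp}$ is injective modulo every prime $p$. Let $\Delta$ be a small disc around $y$. A class in
\[
H_y/p \subseteq H^1(X_y,\bZ/p) = H^1(X_{\Delta},\bZ/p)
\]
defines an unramified $\bZ/p$-cover $X' \to X_{\Delta}$. Both $X'$ and $X_{\Delta}$ are flat and proper over $\Delta$ with reduced fibers, so for each of them the number of connected components of the fibers is constant. Hence, if the cover splits over a nearby fiber, then it splits over $X_y$.
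\end{proof}

\begin{lemma}
\label{lem:finite}
If $Y$ is proper and normal, then the non-zero vectors of a given type form a complete closed subset of $\bT_Y$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:normal} we have the maps \eqref{eq:contractions}. By Lemma~\ref{lem:type}, the set in question is a union of fibers of $\rho$, and we show that it consists of finitely many. The line $\lambda_1^{-1}|_y$ maps onto the ray of $\Spec A$ over $\pi(y)$. In particular, the isomorphism class of $P_y$ depends only on $\pi(y)$.

Each line $\lambda_1^{-1}|_y$ contains only finitely many vectors of a given type. Indeed, the automorphism group of an abelian variety acts on its space of top degree forms through a finite group \cite[Theorem 14.10]{Uen75}. It remains to see that a given Hodge structure $P$ occurs over only finitely many points of $\oY$.

Otherwise, these points are dense in a subvariety $S \subseteq \oY$ of positive dimension. Choose a prepared $S' \to Y$ which maps generically finitely onto $S$, and polarize $\Gr_1^W \bV^1$ on $U \subseteq S'$. The period map from $U$ to the corresponding moduli space of polarized abelian varieties is algebraic \cite{Bor72}. Up to automorphisms, an abelian variety has finitely many polarizations of a given degree \cite{NN81}. So the period map takes finitely many values on a Zariski dense set, and it is constant. Then the Hodge filtration of $\Gr_1^W \bV^1$ is flat, and $\lambda_1$ is numerically trivial on $S'$ by Proposition~\ref{prop:canonical}. This is impossible, as $\lambda_1$ is big on $S'$.
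\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Part (3) follows from Proposition~\ref{prop:normal} and Theorem~\ref{thm:descent}.

For (2) we apply Theorem~\ref{thm:criterion}. Condition (a) is Proposition~\ref{prop:normal}. Since $\lambda_1$ is nef, a non-zero section of $\lambda_1^{-1}$ over a smooth projective curve has no zeros. So a connected complete curve in $\bT_Y$ is either contained in the zero section or disjoint from it. This gives (b) when $v$ lies on the zero section. For the other $v$, (b) follows from Lemma~\ref{lem:type}, and from Lemma~\ref{lem:finite} applied to the normalization of $Y_{\red}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
For a nef line bundle $L$ on a projective scheme, there is a closed subscheme $Z$ with $Z_{\red} = \mathbb{E}(L)$ such that $L$ is semi-ample if and only if $L|_Z$ is \cite[Theorem 1.4]{Bir17}. Thus (1) follows from Theorem~\ref{thm:main}(1) and from Theorem~\ref{thm:descent} for $Z_{\red} \to Z$.

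The stack in (2) is a proper Deligne--Mumford quotient stack with projective coarse space \cite{Kol23}. Such a stack has a finite flat cover by a projective scheme \cite[Theorem 2.1]{KV04}. Apply Theorem~\ref{thm:main}(2) to the cover and take norms.
\end{proof}

\section{Descent and gluing for Du Bois families}
\label{sec:descent}

This section contains the proofs of Theorems~\ref{thm:descent} and~\ref{thm:criterion}. We fix $i$ and a Du Bois family over a proper scheme $Y$. The Du Bois condition enters through the following statement.

\begin{proposition}
\label{prop:trivial}
Let $Z \subseteq Y$ be a connected, reduced, closed subscheme, and let $m>0$. If $\lambda^m$ becomes trivial on a finite bijective cover $Z' \to Z$, then it is trivial on an open neighborhood of $Z$ in $Y^{\mathrm{an}}$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $\sH^i$; we may assume that $r>0$. Consider the constructible sheaf $\bL := (\bigwedge^r R^i f_* \bC)^{\otimes m}$ and the induced map $\epsilon : \bL \to (\lambda^{-m})^{\mathrm{an}}$. It suffices to find $e \in H^0(Z,\bL)$ such that $\epsilon(e)$ is non-zero at one point. Indeed, $\epsilon(e)$ then vanishes nowhere on $Z$, because $Z'$ is connected and proper and $\lambda^m$ is trivial on it. As $Z$ is compact, $e$ extends to a neighborhood of $Z$, and $\epsilon(e)$ is a frame near $Z$.

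We first cut down to a curve. If $\dim Z \geq 2$, choose a smooth, irreducible, affine open set $U \subseteq Z$ of dimension $\dim Z$ on which $\bL$ is locally constant. By Artin vanishing and Poincar\'e duality, $H^j_c(U,\bL)=0$ for $j \leq 1$. So $H^0(Z,\bL) = H^0(Z \setminus U,\bL)$. Repeating this, we find a non-empty closed set $C \subseteq Z$ with $\dim C \leq 1$ and $H^0(Z,\bL) = H^0(C,\bL)$.

Let $C'$ be the seminormalization of the reduced preimage of $C$ in $Z'$. It is homeomorphic to $C$. Let $f' : X' \to C'$ be the $rm$-th fiber power of $X \times_Y C' \to C'$. By (D2), the fibers of $f'$ are Du Bois, and so is the base change of $X'$ to the normalization of $C'$. By seminormality, the ideal of the singular set of $C'$ equals the ideal of its reduced preimage in the normalization. This equality is preserved by flat pullback, so $X'$ is Du Bois by (D3).

Set $N := irm$ and consider the maps
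\[
H^N(X',\bC) \to H^N(X',\sO_{X'}) \to H^0(C', R^N f'_* \sO_{X'}) \to H^0(C',\lambda^{-m}).
\]
The first is surjective by (D1), and the second because $\dim C' \leq 1$. The third is induced by the K\"unneth projection to $(\sH^i)^{\otimes rm}$ followed by the projection to $\lambda^{-m}$. Both projections are split, so it is surjective too. The same projections exist for $R^N f'_* \bC$, and hence the composite factors through $\epsilon : H^0(C',\bL) \to H^0(C',\lambda^{-m})$. Lifting a frame of $\lambda^{-m}$ on $C'$ gives the required $e$.
\end{proof}

We need two algebraic lemmas. The first breaks a finite bijection into infinitesimal steps.

\begin{lemma}
\label{lem:factor}
A finite bijective morphism $Y' \to Y$ with $Y'$ reduced is a composite of finite bijective morphisms $Y_1 \to Y_2$ of the following two kinds:
\begin{enumerate}
\item[(i)] $Y_1 \subseteq Y_2$ is defined by an ideal $\sM$ of square zero;
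\item[(ii)] $\sO_{Y_2}$ is the kernel of a derivation from $\sO_{Y_1}$ onto a coherent $\sO_{Y_1}$-module $\sM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using steps of kind (i), we may assume that $Y$ is reduced. Suppose that $\sO_Y \subsetneq \sO_{Y'}$. Let $\mathfrak{c}$ be the conductor, and let $\mathfrak{q}$ be its radical in $\sO_{Y'}$. If $\mathfrak{q} \subseteq \sO_Y$, then $\mathfrak{q} = \mathfrak{c}$, and $\sO_Y/\mathfrak{c} \subseteq \sO_{Y'}/\mathfrak{c}$ defines a finite bijection of reduced schemes. In characteristic zero this is generically an isomorphism, which contradicts $\Supp (\sO_{Y'}/\sO_Y) = V(\mathfrak{c})$.

So there is a last positive power $\sJ$ of $\mathfrak{q}$ that is not contained in $\sO_Y$. Since $\sJ^2 \subseteq \sJ \cap \sO_Y$, the projection from the algebra $\sO_Y + \sJ$ to the module $\sJ/(\sJ \cap \sO_Y)$ is a derivation with kernel $\sO_Y$. Replace $\sO_Y$ by $\sO_Y + \sJ$ and repeat. The process stops because $\sO_{Y'}$ is coherent over $\sO_Y$.
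\end{proof}

Let $A$ be a finitely generated, non-negatively graded $\bC$-algebra, $M$ a finite graded $A$-module, and $\delta : A \to M$ a $\bC$-linear derivation of degree zero. For $x \in \Spec A$, it extends by continuity to $\widehat{\delta}_x : \widehat{A}_x \to \widehat{M}_x$. We call $\delta$ \emph{tame} if, for every homogeneous prime $\fp$, the variety $V(\fp)$ has a Zariski dense set of smooth points $x$ at which its cotangent space is spanned by differentials of elements of $\ker \widehat{\delta}_x$.

\begin{lemma}
\label{lem:tame}
If $\delta$ is tame, then $A$ is finite over $\ker \delta$.
\end{lemma}

\begin{proof}
We use induction on $n := \dim \Supp M$, the case $M=0$ being trivial.

Suppose first that $\fp M = 0$ for a homogeneous prime $\fp$ with $\dim V(\fp) \leq n$. Then $\delta|_{\fp}$ is $A$-linear and $\delta(\fp^2)=0$. The induced derivation $\delta' : A \to M/\delta(\fp)$ factors through $A/\fp$. So the submodule $M'$ generated by its image is a quotient of $\Omega_{A/\fp}$. At a point $x$ as in the definition of tameness, Nakayama's lemma gives $\widehat{M}'_x = 0$. Hence $\dim \Supp M' < n$. The derivation $\delta' : A \to M'$ is tame, so by induction $A$ is integral over $\ker \delta' = \ker \delta + \fp$. This ring is integral over $\ker \delta$, because $\fp^2 \subseteq \ker \delta$. Being finitely generated, $A$ is finite over $\ker \delta$.

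In general, $M$ has a finite graded filtration each of whose quotients is killed by such a prime. We use a second induction on its length. Let $M/M_1$ be the top quotient, and let $B$ be the kernel of $A \to M/M_1$. By the previous paragraph $A$ is finite over $B$, so $B$ is finitely generated. Completing the exact sequence $0 \to B \to A \to M/M_1$ of finite $B$-modules at a point $b$ gives
\[
\widehat{B}_b = \prod_{x \mapsto b} \ker \left( \widehat{A}_x \to \widehat{(M/M_1)}_x \right).
\]
Each factor contains $1$, and $\widehat{B}_b$ is local. So there is exactly one $x$ over $b$, and $\ker \widehat{\delta}_x \subseteq \widehat{B}_b$. Thus $\Spec A \to \Spec B$ is bijective, and it maps every subvariety birationally onto its image. It follows that $\delta|_B : B \to M_1$ is tame. As a $B$-module, $M_1$ has a shorter filtration of the same kind. Hence $B$, and then $A$, is finite over $\ker \delta$.
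\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Stein factorization we may assume that $g$ is finite and bijective. Applying Lemma~\ref{lem:factor} to $Y'_{\red} \to Y$, we reduce to the case where $g$ is of kind (i) or (ii). Take $A$, $\pi$, $\rho$ and $\oY$ as in \eqref{eq:contractions} for $Y'$. Set $M := \bigoplus_{k \geq 0} H^q(Y', \sM \otimes \lambda^k)$, with $q=1$ in case (i) and $q=0$ in case (ii). This is a finite $A$-module, since $\rho$ is proper. In both cases there is an exact sequence
\begin{equation}
\label{eq:obstruction}
\bigoplus_{k \geq 0} H^0(Y,\lambda^k) \to A \xrightarrow{\ \delta\ } M,
\end{equation}
in which $\delta$ is a derivation; in case (i) one checks this on \v{C}ech cocycles. We show that $\delta$ is tame.

By relative GAGA, the same construction on analytic spaces extends $\delta$ to germs of holomorphic functions at any $x \in \Spec A$. This extension is a derivation, so it agrees with $\widehat{\delta}_x$. Consequently $\widehat{\delta}_x(h)=0$ whenever $\rho^* h$ comes from a holomorphic function on a neighborhood of $\rho^{-1}(x)$ in $\bT_Y^{\mathrm{an}}$.

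Fix a sufficiently divisible $m$, and apply Proposition~\ref{prop:trivial} to the images in $Y$ of the fibers of $\pi$. We obtain an open cover $\{\Omega_a\}$ of $\oY^{\mathrm{an}}$ and frames $u_a$ of $\lambda^m$ on the open subspaces $g(\pi^{-1} \Omega_a)$ of $Y^{\mathrm{an}}$. Their pullbacks to $Y'$ descend to frames of $\sO_{\oY}(m)$. We regard these as homogeneous holomorphic functions on the punctured cones over the $\Omega_a$. By the previous paragraph, they are killed by every $\widehat{\delta}_x$.

Let $\fp \subseteq A$ be a homogeneous prime. If $V(\fp)$ is a point, there is nothing to check. Otherwise it is the cone over a subvariety $S \subseteq \oY$, say of dimension $d$. On a projective resolution $\widetilde{S}$ of $S$, the class $c_1(\sO_{\oY}(m))^d \in H^d(\widetilde{S}, \Omega^d)$ is non-zero. Up to a constant, it is represented by the \v{C}ech cocycle
\[
d \log (u_{a_1}/u_{a_0}) \wedge \dots \wedge d \log (u_{a_d}/u_{a_{d-1}}).
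\]
So one of these forms is non-zero. The corresponding $u_{a_0}, \dots, u_{a_d}$ are then local coordinates on a non-empty classical open subset of $V(\fp)$. Such a set is Zariski dense, so $\delta$ is tame.

By Lemma~\ref{lem:tame}, every homogeneous element of $A$ of positive degree satisfies a monic equation whose other coefficients are homogeneous elements of $\ker \delta$ of positive degree. Hence the latter elements have no common zero on $Y'$. By \eqref{eq:obstruction}, they come from $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $\lambda$ is semi-ample, then (a) is clear, and the fibers of $\rho$ give (b).

Conversely, assume (a) and (b). They pass to closed subschemes; for (a), use descent along proper surjections onto normal varieties. By Noetherian induction, we may assume that $\lambda$ is semi-ample on every closed subscheme whose support is smaller than $Y$.

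Let $\nu : Y' \to Y$ be the normalization of $Y_{\red}$, and take $A$, $\pi$, $\rho$ and $\oY$ as in \eqref{eq:contractions} for $Y'$. Then $V := \Spec A$ is normal. Let $\Gamma \subseteq V \times V$ be the image of $\bT_{Y'} \times_{\bT_Y} \bT_{Y'}$. It is closed, reflexive, symmetric, $\bC^*$-stable and finite over both factors. Let $\sim$ be the equivalence relation it generates, and call $a \in A$ \emph{invariant} if it is constant on the classes of $\sim$. A homogeneous invariant element takes a single value on each fiber of $\nu$, so it descends to the seminormalization of $Y_{\red}$. By Theorem~\ref{thm:descent}, it suffices to show that the homogeneous invariant elements of positive degree have no common zero on $Y'$.

\emph{Step 1: the relation is finite.} The preimage in $\bT_{Y'}$ of a class maps to a subset of $\bT_Y$ in which any two points are joined by a connected complete curve. By (b), the class lies in the image of a complete set. So it is finite, as $V$ is affine.

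Let $\Gamma^n$ be the $n$-fold composite of $\Gamma$, and let $p_1$, $p_2$ be the projections. The constructible sets $p_1(\Gamma^{n+1} \setminus \Gamma^n)$ decrease and have no common point. Since $\bC$ is uncountable, one of them is empty. So the graph $R$ of $\sim$ equals some $\Gamma^n$. In particular it is closed and finite over both factors.

Let $d := \dim V \geq 1$. Write $R = R_d \cup R'$, where $R_d$ is the reduced union of the $d$-dimensional components and $R'$ is the union of the others. Let $S \subseteq V$ be the saturation of $p_1(R') \cup \Spec A_0$ under $\sim$. It is a closed cone of dimension less than $d$, and $R \subseteq R_d \cup (S \times S)$.

\emph{Step 2: averaging.} For homogeneous $a \in A$ we define $a^{\natural} \in A$, of the same degree, as follows. On a $d$-dimensional component of $V$, take the trace of $p_2^* a$ along $p_1 : R_d \to V$ and divide by the degree of $p_1$ over that component. This function is regular because $V$ is normal. On the other components, set $a^{\natural} := a$.

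At a general point $x$ of a $d$-dimensional component, $a^{\natural}(x)$ is the mean of $a$ over the class of $x$. So $p_1^* a^{\natural} = p_2^* a^{\natural}$ on a dense subset of $R_d$, and hence on all of $R_d$. Approaching an arbitrary $x$ by general points and using that $p_1$ is proper, we also find that
\[
a^{\natural}(x) = \sum_{x' \sim x} c_{x'}\, a(x'), \qquad c_{x'} \geq 0, \quad \sum_{x' \sim x} c_{x'} = 1,
\]
with weights independent of $a$. Therefore, if $a|_S$ is invariant, then $a^{\natural}|_S = a|_S$ and $a^{\natural}$ is invariant.

\emph{Step 3: points outside $S$.} Let $x \notin S$. Choose a homogeneous $a$ of positive degree that vanishes on $S$ but at no point of the class of $x$. All the $(a^k)^{\natural}$ with $k \geq 1$ are invariant. By the Vandermonde determinant, one of the values $(a^k)^{\natural}(x) = \sum c_{x'}\, a(x')^k$ is non-zero.

\emph{Step 4: points of $S$.} Let $\oS \subseteq \oY$ be the reduced closed subscheme corresponding to $S$, with ideal $\sJ$. Let $Z'_n \subseteq Y'$ be defined by $\sJ^n \sO_{Y'}$. By the theorem on formal functions, in its Mittag-Leffler form \cite[4.1.7]{EGA}, for some $n$ the image of $\pi_* \sO_{Z'_n} \to \pi_* \sO_{Z'_1}$ equals the image of $\sO_{\oY}$, which is $\sO_{\oS}$. Let $Z \subseteq Y$ be the scheme theoretic image of $Z'_n$. As $S$ is saturated, $\nu^{-1}(Z) = Z'_1$ as sets. So the support of $Z$ is smaller than $Y$, and $\lambda|_Z$ is semi-ample.

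Given $y \in Z$, choose $t \in H^0(Z,\lambda^m)$ with $t(y) \neq 0$ and $m$ sufficiently divisible. By the choice of $n$, the pullback of $t$ to $Z'_1$ comes from a section of $\sO_{\oS}(m)$. By Serre vanishing, a power of this section extends to some $a \in A$. Since $t$ is defined on $Z \subseteq Y$, the function $a|_S$ is invariant. So $a^{\natural}$ is invariant and does not vanish over $y$.
\end{proof}

\section{Failure of semi-ampleness}
\label{sec:examples}

We now prove Theorem~\ref{thm:sharp}. For (1), we construct a loop of Du Bois surfaces along which $H^2(\sO)$ is multiplied by the ratio of two isogenies of an elliptic curve.

For an ample line bundle $P$ on a connected, reduced, projective scheme $H$, set
\[
R(H,P) := \bigoplus_{l \geq 0} H^0(H,P^l), \qquad \Cone(H,P) := \Proj R(H,P)[z], \quad \deg z = 1.
\]
The cone contains $H = \{z=0\}$, and $\sO(1)$ is an ample line bundle extending $P$. We call a connected, reduced, projective scheme \emph{acyclic} if its structure sheaf has no higher cohomology.

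\begin{lemma}
\label{lem:cone}
If $H$ is a connected nodal curve and $H^1(H,P^l)=0$ for all $l>0$, then $\Cone(H,P)$ is Du Bois and acyclic.
\end{lemma}

\begin{proof}
The natural map $p : \bP(\sO_H \oplus P) \to \Cone(H,P)$ contracts a section $H_0$ to the vertex. Over the affine cone, $R^j p_* \sO(-H_0)$ is given by $\bigoplus_{l>0} H^j(H,P^l)$. So $Rp_* \sO(-H_0)$ is the ideal of the vertex, and (D3) applies. This ideal has no cohomology, since $\sO(-H_0)$ has degree $-1$ on the rulings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
\emph{Step 1: the surface $X_0$.} Let $\alpha := (1+\sqrt{-7})/2$ and $E := \bC/\bZ[\alpha]$. Since $\alpha \overline{\alpha} = 2$ and $\alpha + \overline{\alpha} = 1$, the kernels of $\alpha$ and $\overline{\alpha}$ are generated by distinct points $\tau_1$ and $\tau_2$ of order two. Let $M$ be the symmetric square of $E$. The sum map $s : M \to E$ is a $\bP^1$-bundle. Consider the smooth elliptic curves
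\[
E_j := \big\{ \{x, x+\tau_j\} : x \in E \big\} \quad (j=1,2), \qquad \sigma_p := \big\{ \{p,x\} : x \in E \big\} \quad (p \in E).
\]
Pulling back to $E \times E$ shows the following. The curves $E_1$ and $E_2$ are disjoint, nef and numerically equivalent. Their normal bundles are non-trivial of order two, since the involution acts freely on their preimages and by $-1$ in the normal direction. The curve $\sigma_p$ is ample, and $\sigma_p^2 = \sigma_p \cdot E_j = 1$.

We identify $E_1 = E/\tau_1$ and $E_2 = E/\tau_2$ with $E$ by means of $\alpha$ and $\overline{\alpha}$. Then, up to translations,
\begin{equation}
\label{eq:isogenies}
s|_{E_1} = \overline{\alpha}, \qquad s|_{E_2} = \alpha.
\end{equation}

Every numerically trivial divisor on $M$ is linearly equivalent to some $\sigma_p - \sigma_q$. So there are $p_1, p_2 \in E$ and an ample line bundle $\sA$ such that $\sA \cong \sO_M(E_j + \sigma_{p_j})$ for both $j$. Set
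\[
V_j := \Cone(E_j, \sA|_{E_j}), \qquad X_0 := V_1 \cup_{E_1} M \cup_{E_2} V_2,
\]
and extend $\sA$ to $X_0$ by $\sO(1)$ on the cones. For $\{j,k\} = \{1,2\}$, set $N_j := M \cup V_k$, so that $X_0 = V_j \cup_{E_j} N_j$. By Lemma~\ref{lem:cone} and (D3), all these surfaces are Du Bois. The map $H^1(M,\sO) \to H^1(E_k,\sO)$ is an isomorphism, so $N_j$ is acyclic by the Mayer--Vietoris sequence.

\emph{Step 2: two hyperplane sections.} The section of $\sA|_M$ defining $E_j + \sigma_{p_j}$ restricts on $E_k$ to a section $w$ with one simple zero. Extend it to $V_k$ by $w-z$. This gives a non-zero-divisor $x_j \in H^0(N_j,\sA)$. Its zero scheme is a nodal chain of three elliptic curves
\[
H_j = E_j \cup \sigma_{p_j} \cup E_k', \qquad E_k' := \{w=z\} \cong E_k.
\]
On $\sigma_{p_j} \cong E$ the two nodes differ by $\tau_1 + \tau_2$, and both end components are isomorphic to $E$. So there is an isomorphism $\phi : H_1 \to H_2$ with $\phi(E_1) = E_2$.

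Both $\sA|_{H_j}$ and $\omega_{H_j}$ have multidegree $(1,2,1)$. They are not isomorphic, since on $E_j$ they differ by the normal bundle of $E_j$ in $M$. For any $P \not\cong \omega_{H_j}$ of this multidegree,
\begin{equation}
\label{eq:vanishing}
H^1(H_j,P^l) = 0 \quad \text{for all } l>0.
\end{equation}
Indeed, $\omega_{H_j} \otimes P^{-l}$ is either non-trivial of multidegree zero or negative on every component, so it has no sections.

\emph{Step 3: three families.} By \eqref{eq:vanishing} and induction on $l$, we have $H^1(N_j,\sA^l)=0$ for all $l \geq 0$. Hence $R(N_j,\sA)/(x_j) = R(H_j,\sA)$. We now use the classical construction of sweeping out the cone. The pencil
\[
\{ t_0 x_j = t_1 z \} \subseteq \Cone(N_j,\sA) \times \bP^1
\]
is a relative Cartier divisor, so it is flat over $\bP^1$. Its fiber is $N_j$ for $t_1 \neq 0$, and $\Cone(H_j,\sA)$ for $t_1=0$. It contains $H_j \times \bP^1$. Gluing $V_j \times \bP^1$ to it along $E_j \times \bP^1$, we get a flat polarized family over $Y_j := \bP^1$ which joins $X_0$ to
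\[
X_j := V_j \cup_{E_j} \Cone(H_j,\sA).
\]

Line bundles of multidegree $(1,2,1)$ on $H_1$ are parametrized by an abelian threefold. Choose a smooth, connected, projective curve $Y_3$ with a map to this threefold that avoids $\omega_{H_1}$ and sends two distinct points to $\sA|_{H_1}$ and $\phi^* (\sA|_{H_2})$. Let $\{P_t\}_{t \in Y_3}$ be the pullback of a Poincar\'e bundle. By \eqref{eq:vanishing}, the relative cones are flat and commute with base change. So the surfaces
\[
\Cone(E_1, P_t|_{E_1}) \cup_{E_1} \Cone(H_1,P_t)
\]
form a flat polarized family over $Y_3$. It joins $X_1$ to a fiber that $\phi$ identifies with $X_2$.

Glue the three families along the polarized fibers $X_0$, $X_1$ and $X_2$. The result is a flat \cite[Th\'eor\`eme 2.2]{Fer03}, projective family over the nodal triangle $Y = Y_1 \cup Y_2 \cup Y_3$. Each fiber consists of two acyclic Du Bois surfaces glued along an elliptic curve. So it is connected, Du Bois and of pure dimension two.

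\emph{Step 4: the monodromy.} The Mayer--Vietoris boundary maps identify the line bundle $\sH^2$ with $H^1(E_1,\sO) \otimes \sO$ over $Y_1$ and $Y_3$, and with $H^1(E_2,\sO) \otimes \sO$ over $Y_2$. At $X_1$ the two trivializations agree. At $X_2$ they differ by $(\phi|_{E_1})^*$, which is $\pm 1$ because $\bZ[\alpha]^{\times} = \{\pm 1\}$. At $X_0$ they are induced, up to sign, by the two summands in
\[
H^2(X_0,\sO) = \operatorname{coker} \big( H^1(M,\sO) \to H^1(E_1,\sO) \oplus H^1(E_2,\sO) \big).
\]
Since $H^1(M,\sO) = s^* H^1(E,\sO)$, it follows from \eqref{eq:isogenies} that the product of the gluing constants around the triangle is $\pm (\alpha/\overline{\alpha})^{\pm 1}$. The number $\alpha/\overline{\alpha} = (-3+\sqrt{-7})/4$ is not an algebraic integer, so it is not a root of unity. Hence no positive power of $\lambda_2$ has a non-zero section.
\end{proof}

For (2), we realize a well-known nef line bundle on a quotient of the bidisc as $\lambda_3$. Compare the Hodge theoretic examples in \cite{BFMT}, which show that the hypotheses of Theorem 1.6 there are needed.

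\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Take a quaternion division algebra over $\bQ(\sqrt{3})$ that splits at both real places. Let $\Gamma$ be a torsion free subgroup of finite index in the norm one group of a maximal order. Then $Y := \Gamma \backslash \mathfrak{H}^2$ is a smooth projective surface, where $\mathfrak{H}$ is the upper half plane, and its tangent bundle splits as $T_1 \oplus T_2$. It carries the Kuga family $\sB \to Y$, a projective abelian scheme of relative dimension four with an action of $\bZ[\sqrt{3}]$. The bundle $\sH^1$ of $\sB$ is the sum of two eigenbundles $\sE_1$ and $\sE_2$ of $\sqrt{3}$, of rank two, with $\det \sE_j \cong T_j$.

Let a generator $\gamma$ of $G := \bZ/12$ act on $\sB \times_Y \sB$ by $\left(\begin{smallmatrix} 0 & -1 \\ 1 & \sqrt{3} \end{smallmatrix}\right)$. Its eigenvalues on $\sE := (\sE_1 \oplus \sE_2)^{\oplus 2}$ are the four primitive twelfth roots of unity, and each eigenbundle is isomorphic to $\sE_1$ or $\sE_2$. Let $\gamma$ act on the smooth quartic surface
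\[
Q := \{ x_0^4 + x_1^4 + x_2^4 + x_2 x_3^3 = 0 \}
\]
by multiplying $x_0$ by $\sqrt{-1}$ and $x_3$ by a primitive cube root of unity. Then $\gamma$ acts on $H^2(Q,\sO)$ by a primitive twelfth root of unity. Finally, let $Z$ be a smooth complete intersection fourfold on which $G$ acts freely \cite{Ser58}.

The quotient $X := (\sB \times_Y \sB \times Q \times Z)/G$ is smooth and projective over $Y$, with connected fibers. By the K\"unneth formula,
\[
\sH^3 = \Big( \textstyle\bigwedge^3 \sE \ \oplus\ \sE \otimes H^2(Q,\sO) \Big)^G.
\]
The first summand has no invariants, since $\gamma^6$ acts on it by $-1$. So after renumbering, $\sH^3 \cong \sE_1$ and $\lambda_3 \cong T_1^{-1}$.

A section of $T_1^{-m}$ is a holomorphic function $h$ on $\mathfrak{H}^2$ such that $|h(z_1,z_2)| (\operatorname{Im} z_1)^m$ descends to $Y$. This function attains its maximum. By the maximum principle, it is constant on a leaf $\{z_1\} \times \mathfrak{H}$. The leaf has dense image in $Y$, since $\Gamma$ is an irreducible lattice, so the function is constant. As $\log \operatorname{Im} z_1$ is not harmonic, $h=0$ whenever $m>0$. This settles $i=3$.

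To pass from $i$ to $i+1$, embed $X$ in $\bP^n \times Y$ with $n$ large, and glue two copies of $\bP^n \times Y$ along $X$. By (D3), this is a flat, projective family of connected Du Bois schemes of pure dimension $n$. By the Mayer--Vietoris sequence, its bundle $\sH^{i+1}$ is the bundle $\sH^i$ of $X$.
\end{proof}

\end{document}
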